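\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\LL}{\mathcal{L}^{\nu,a}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp estimates for the two-jet Kolmogorov type flow]{Sharp decay and transient growth for the two-jet Kolmogorov type flow on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two-sided estimates for the Navier--Stokes equations on the unit sphere linearized around the two-jet Kolmogorov type flow. They hold for all times, viscosities $\nu$, amplitudes, and longitudinal wave numbers $m\neq0$. Off the kernel of the inviscid operator, a smooth perturbation starts to decay at the time $\nu^{-1/3}$, long before the known time $\nu^{-1/2}$, with the optimal factor $\langle\nu t^3\rangle^{-(1+\sqrt{m^2+12})/2}$. The same estimate contains the optimal inviscid damping, uniformly in $\nu$. We also show that the maximal amplification of the kernel part is of order $\nu^{-1/6}$, where the known bound was $\nu^{-1/3}|\log\nu|$, and we compute its leading constant.
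\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}
We are concerned with a viscous incompressible fluid on the unit sphere $S^2\subset\mathbb{R}^3$. When the viscous force is defined by the deformation tensor, the vorticity $\omega$ obeys
\begin{align*}
  \partial_t\omega+\nabla_{\mathbf{u}}\omega-\nu(\Delta\omega+2\omega)=f, \quad \mathbf{u}=\mathbf{n}_{S^2}\times\nabla\Delta^{-1}\omega \quad\text{on}\quad S^2\times(0,\infty).
\end{align*}
Here $\nu>0$ is the viscosity, $\Delta$ the Laplace--Beltrami operator, and $\mathbf{n}_{S^2}$ the outer normal. Let $\theta$ and $\varphi$ be the colatitude and the longitude, and $Y_n^m$ the spherical harmonics. Each multiple of $Y_2^0$ is stationary for a suitable force $f$ and is known as the two-jet Kolmogorov type flow. Its linearization is (see \cite{Miu21})
\begin{align} \label{E:Lin}
  \partial_t\omega=\LL\omega=\nu(\Delta+2)\omega-a\cos\theta\,\partial_\varphi(I+6\Delta^{-1})\omega,
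\end{align}
where $a\in\mathbb{R}\setminus\{0\}$ is the amplitude. We study \eqref{E:Lin} in the invariant subspace $\mathcal{X}$ of $L^2(S^2)$ spanned by the $Y_n^m$ with $n\geq2$ and $m\neq0$. In $\mathcal{X}$ the kernel of the inviscid part of $\LL$ is spanned by $Y_2^m$, $|m|=1,2$. Let $\QQ$ be the orthogonal projection onto its complement $\oplus_{m\neq0}\mathcal{Y}_m$, where $\mathcal{Y}_m$ is the closed span of the $Y_n^m$ with $n\geq\max\{3,|m|\}$. Since $e^{t\LL}Y_2^m=e^{-4\nu t}Y_2^m$, the size of the semigroup is described by
\begin{align*}
  Q_m^{s,r}(t)=\sup_{\omega_0}\|\QQ e^{t\LL}\omega_0\|_{H^{-r}}, \quad P_m^s(t)=\sup_{\omega_0}\|(I-\QQ)e^{t\LL}\omega_0\|_{L^2}.
\end{align*}
The suprema are over $\omega_0\in\mathcal{Y}_m$ with $\|\omega_0\|_{H^s}\leq1$, and $\|\omega\|_{H^s}=\|(-\Delta)^{s/2}\omega\|_{L^2(S^2)}$.

Miura \cite{Miu21} proved the enhanced dissipation for \eqref{E:Lin} without a rate, and treated the nonlinear stability in \cite{Miu22}. Maekawa and Miura \cite[Theorem 1.1]{MaeMiu} obtained
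\begin{align} \label{E:MM}
  Q_m^{0,0}(t)\leq Ce^{-c(\nu|a|)^{1/2}|m|^{2/3}t}, \quad P_m^0(t)\leq C\left|\frac{a}{\nu}\right|^{1/3}\log\left|\frac{a}{\nu}\right|\,e^{-2\nu t},
\end{align}
the latter for large $|a/\nu|$, by the pseudospectral method of \cite{IbMaMa19}.

More is known for the plane Kolmogorov flow. The rate $\nu^{1/2}$ is proved in \cite{IbMaMa19,WeiZha19,WeZhZh20}. Wei, Zhang, and Zhao \cite{WeZhZh20} found an additional factor $\langle\nu t^3\rangle^{-1/2}$ for the velocity, where $\langle x\rangle=(1+x^2)^{1/2}$. Chen, Jia, Wei, and Zhang \cite{CJWZ} obtained the factor $\langle\nu t^3\rangle^{-1}$ for the vorticity with data in $H^3$. These factors reflect the depletion of vorticity at critical points \cite{BouMor10}, for which we refer to Beekie, Chen, and Jia \cite{BCJ24,BCJ26} in the case of shear flows and to Ionescu and Jia \cite{IonJia22} in the case of vortices. On the sphere, mixing estimates for the operator without the nonlocal term were given by Coti Zelati, Dietert, and G\'erard-Varet \cite{CoDiGe}. Concerning the kernel part, Li, Ren, Wang, and Zhang \cite{LRWZ} showed that an embedded eigenvalue of a monotone shear flow produces an amplification which is unbounded as $\nu\to0$.

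In this paper we replace both inequalities in \eqref{E:MM} by two-sided estimates in Sobolev spaces. Let
\begin{gather*}
  \kappa_m=1+\sqrt{m^2+12}, \quad \Phi_m(t)=\nu m^2t+\min\bigl\{\nu|a|m^2t^2,\ (\nu|a|)^{1/2}|m|^{3/2}t\bigr\}, \\
  W_m^{s,r}(t)=|m|^{-s-r}\langle at\rangle^{-r}\langle\nu a^2m^2t^3\rangle^{-(\min\{s,\kappa_m\}-r)/2}\,\Sigma(\nu a^2m^2t^3),
\end{gather*}
where $\Sigma(x)=1$ if $s\neq\kappa_m$ and $\Sigma(x)=\sqrt{\log(2+x)}$ if $s=\kappa_m$. Our main results are the following two theorems.

\begin{theorem} \label{T:Q}
  Let $0\leq r\leq s$. There exist $C_1,C_2\geq1$ depending only on $s$ and $r$ such that
  \begin{align} \label{E:Q}
    C_1^{-1}W_m^{s,r}(t)\,e^{-C_2\Phi_m(t)}\leq Q_m^{s,r}(t)\leq C_1W_m^{s,r}(t)\,e^{-\Phi_m(t)/C_2}
  \end{align}
  for all $t\geq0$, $\nu>0$, $a\neq0$, and $m\in\mathbb{Z}\setminus\{0\}$ with $r<\kappa_m$.
\end{theorem}

\begin{theorem} \label{T:P}
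  Let $|m|=1,2$ and $s\geq0$. Set $\rho=\min\{|am|t,|am/\nu|^{1/3},|am/\nu|\}$ and
  \begin{align*}
    \Psi_s(\rho)=\rho \quad\text{if}\quad \rho\leq1, \qquad \Psi_s(\rho)=\Bigl(1+\int_1^\rho x^{-2s}\,dx\Bigr)^{1/2} \quad\text{if}\quad \rho\geq1.
  \end{align*}
  There exists $C\geq1$ depending only on $s$ such that, for all $t\geq0$, $\nu>0$, and $a\neq0$,
  \begin{align} \label{E:P}
    C^{-1}\Psi_s(\rho)\,e^{-4\nu t}\leq P_m^s(t)\leq C\Psi_s(\rho)\,e^{-4\nu t}.
  \end{align}
  Moreover, with $\vartheta_{\pm1}=\sqrt{3\pi/10}$ and $\vartheta_{\pm2}=\sqrt{32/(15\pi)}$, we have for $\rho\geq1$
  \begin{align} \label{E:P_asy}
    \biggl|e^{4\nu t}P_m^0(t)-\vartheta_m\Bigl(\int_0^{|am|t}\exp\Bigl(-\frac{2\nu x^3}{3|am|}\Bigr)\,dx\Bigr)^{1/2}\biggr|\leq C\rho^{1/6}.
  \end{align}
  In particular, $\sup_{t\geq0}P_m^0(t)=(1+o(1))\,\vartheta_m\Gamma(4/3)^{1/2}\,|3am/(2\nu)|^{1/6}$ as $|a/\nu|\to\infty$.
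\end{theorem}

Summing \eqref{E:Q} over $m$, we get for $0\leq r\leq s<1+\sqrt{13}$ and $\omega_0\in\mathcal{X}\cap H^s$
\begin{align*}
  \|\QQ e^{t\LL}\omega_0\|_{H^{-r}}\leq C\langle at\rangle^{-r}\langle\nu a^2t^3\rangle^{-(s-r)/2}e^{-c(\nu|a|)^{1/2}t}\|\omega_0\|_{H^s}.
\end{align*}
The values $r=0,1,2$ correspond to the vorticity, the velocity, and the stream function. Thus any positive regularity shortens the dissipation time from $\nu^{-1/2}$ to $\nu^{-1/3}$. For $s=r=0$, since $\Phi_m(t)\geq(\nu|a|)^{1/2}|m|t-1$, the power $|m|^{2/3}$ in \eqref{E:MM} can be raised to $|m|$, and by the lower bound no further. By Theorem \ref{T:P}, the amplification of the kernel part for large $|a/\nu|$ is of order $|a/\nu|^{(1-2s)/6}$ for $s<1/2$ and $\sqrt{\log|a/\nu|}$ for $s=1/2$, and it is bounded exactly when $s>1/2$.

The condition $r\leq s$ is no restriction, because $Q_m^{s,r}$ and $Q_m^{r,s}$ are comparable. For $r>\kappa_m$ the inviscid damping saturates at $\langle at\rangle^{-\kappa_m}$. In that range we prove the upper bound and the optimality of the exponent (Remark \ref{R:Sat}), but not a lower bound at every time. We do not treat $r=\kappa_m$, and we do not determine the constant in front of $\Phi_m$.

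Let us outline the proofs, which do not rely on \eqref{E:MM}. In the basis $Y_n^m$ the inviscid operator is similar to a Jacobi matrix $J$. Its commutator $D$ with the Laplacian satisfies a closed system of commutation relations. Relations of this kind were used in the plane case in \cite{WeiZha19,CJWZ}. We read them as an ordinary differential equation in a Banach algebra, which allows us to conjugate the equation by $e^{zD}$ with complex $z$, uniformly in $m$. This is a form of the complex scaling of Aguilar and Combes \cite{AguCom71}; conjugate operators and complex deformations were applied to shear flows in \cite{GNRS,JezWan}. We switch the deformation on and off in time and combine it with exponential weights as in Davies' method \cite{Dav89}. The outcome is that a solution which begins and ends at low degrees has time frequencies close to the edges $\pm1$ of the spectrum of $J$. The exponent $\kappa_m$ then comes from the growth of the solution of $J\phi=\phi$, and is analogous to the depletion exponent for vortices in \cite{IonJia22}. For the lower bound we locate an eigenvalue by a trace inequality. Theorem \ref{T:P} follows from an explicit approximate solution, a front which travels towards high degrees.

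The paper is arranged as follows. Section \ref{S:Pre} collects properties of $J$. In Section \ref{S:Kol} we reduce \eqref{E:Lin} to a sequence space, construct the deformation, and prove the two theorems. Section \ref{S:Abst} contains two abstract lemmas used there, and Section \ref{S:App} the computations with the entries of $J$.

\section{Preliminaries} \label{S:Pre}
We write $C$ and $c$ for positive constants which may depend on $s$, $r$, and the indices $j$ and $m'$ below, but on nothing else unless stated. The notation $x\asymp y$ means $cy\leq x\leq Cy$.

Fix $m\geq1$. The spherical harmonics satisfy $-\Delta Y_n^m=\lambda_nY_n^m$ with $\lambda_n=n(n+1)$ and
\begin{align} \label{E:Rec}
  \cos\theta\,Y_n^{\pm m}=a_nY_{n-1}^{\pm m}+a_{n+1}Y_{n+1}^{\pm m}, \quad a_n=\sqrt{\frac{n^2-m^2}{4n^2-1}}.
\end{align}
Let $n_0=\max\{3,m\}$ and $\hh=\ell^2(\{n\geq n_0\})$, with norm $\|\cdot\|$ and standard basis $e_n$. We identify a sequence with the corresponding multiplication operator and set
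\begin{align*}
  X=(\lambda_n), \quad N=X^{1/2}, \quad A=X-6, \quad B=(\beta_n), \quad \beta_n=1-6/\lambda_n.
\end{align*}
Then $X\geq m^2$, $A\geq X/2$, and $1/2\leq B\leq1$ on $\hh$. Let $\hh^s$ be the space with norm $\|N^su\|$, and $\Pi_R$ the projection onto the indices $n\leq R$, with $\Pi_\infty=1$. For $b_n=a_n\sqrt{\beta_{n-1}\beta_n}$ we define
\begin{gather*}
  (Ju)_n=b_nu_{n-1}+b_{n+1}u_{n+1}, \quad (\partial u)_n=b_nu_{n-1}-b_{n+1}u_{n+1}, \\
  (Du)_n=nb_nu_{n-1}-(n+1)b_{n+1}u_{n+1}, \quad K=(1-J^2)^{1/2}.
\end{gather*}
Note that $b_{n_0}=0$ and $0<1-2b_n\leq Cm^2/n^2$. With $q_n=1-b_n-b_{n+1}\in(0,Cm^2/n^2]$,
\begin{align} \label{E:Form}
  ((1-J)u,u)=\sum_{n>n_0}b_n|u_n-u_{n-1}|^2+\sum_{n\geq n_0}q_n|u_n|^2\geq\frac14\sum_{n>n_0}|u_n-u_{n-1}|^2.
\end{align}

\begin{lemma} \label{L:Comm}
  Let $V=12(2+m^2B)X^{-1}(X-2)^{-1}$. Then
  \begin{gather}
    [X,J]=2D, \quad [X,D]=XJ+JX, \quad [J,D]=K^2-V, \label{E:Comm} \\
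    2(1\pm J)\geq K^2\geq\tfrac12m^2X^{-1}, \quad V\leq\tfrac34K^2, \quad \|\partial u\|+\|N^{-1}Du\|\leq C\|Ku\|. \label{E:Hardy}
  \end{gather}
\end{lemma}

\begin{proof}
  The identities are checked in Section \ref{S:App}. For $u\in\hh$ let $\omega=\sum\beta_n^{1/2}u_nY_n^m$, so that $\|Ju\|\leq\|\cos\theta\,\omega\|_{L^2}$. On functions of wave number $m$ we have $-\Delta\geq m^2/\sin^2\theta$, hence $\sin^2\theta\geq m^2(-\Delta)^{-1}$. It follows that
  \begin{align*}
    \|Ku\|^2\geq\|u\|^2-\|\omega\|_{L^2}^2+\|\sin\theta\,\omega\|_{L^2}^2\geq((6+m^2B)X^{-1}u,u).
  \end{align*}
  The ratio of $V$ to $(6+m^2B)X^{-1}$ is $\frac{12}{\lambda_n-2}\cdot\frac{2+m^2\beta_n}{6+m^2\beta_n}$. It is at most $2/3$ if $n\geq4$, and at most $26/35$ if $n=3$, since then $m\leq3$. Finally, $\|\partial u\|^2+\|Ju\|^2\leq\|u\|^2$ by the parallelogram law, and $(Du)_n=n(\partial u)_n-b_{n+1}u_{n+1}$.
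\end{proof}

We call $g=(g_n)$ a \emph{weight} if
\begin{align} \label{E:Weight}
  g_n=\sum_{l=1}^nd_l, \quad d_n=\gamma\min\{n,n_*\}, \quad \gamma\geq0, \quad n_*>0, \quad \gamma n_*\leq1.
\end{align}
We then put $[u]=\|Ku\|+\|du\|$, and $M^g=e^gMe^{-g}$ for a tridiagonal matrix $M$.

\begin{lemma} \label{L:Weight}
  For every weight $g$ we have $[J^{\pm g}u]\leq C[u]$ and
  \begin{align} \label{E:Jg}
    |((J^{\pm g}-J)u,v)|+|(((J^g)^2-J^2)u,v)|\leq C[u]\,\|dv\|.
  \end{align}
\end{lemma}

\begin{proof}
  Since $d_n\leq d_{n+1}\leq(1+1/n)d_n$ and $d_n\leq1$,
  \begin{align*}
    ((J^{\pm g}-J)u)_n=d_n\bigl\{\pm(\partial u)_n+O(d_n+n^{-1})(|u_{n-1}|+|u_{n+1}|)\bigr\}.
  \end{align*}
  With \eqref{E:Hardy} this bounds the first term in \eqref{E:Jg}. The bound for $[J^{\pm g}u]$ follows, because $[Ju]\leq C[u]$ and $[v]\leq2\|v\|$. For the second term use $(J^g)^2-J^2=(J^g-J)J^g+J(J^g-J)$.
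\end{proof}

Let $\phi$ be the sequence with $J\phi=\phi$ and $\phi_{n_0}=1$. Summation by parts gives, for any sequence $y$,
\begin{align} \label{E:Wron}
  b_{n+1}(\phi_ny_{n+1}-\phi_{n+1}y_n)=\sum_{l\leq n}\phi_l\,((J-1)y)_l.
\end{align}

\begin{lemma} \label{L:Phi}
  We have $\phi_n\asymp n^{\kappa_m-1/2}$ and $|(D\phi)_n|\leq C\phi_n$, with constants depending on $m$.
\end{lemma}

\begin{proof}
  By \eqref{E:Wron} with $y=1$ we have $b_{n+1}(\phi_{n+1}-\phi_n)=\sum_{l\leq n}q_l\phi_l$, so $\phi$ is positive and strictly increasing. Let $\alpha=\kappa_m-1/2$. By \eqref{E:b_asy},
  \begin{align*}
    (J-1)n^\beta=\tfrac12\{\beta(\beta-1)-\alpha(\alpha-1)\}n^{\beta-2}+O(n^{\beta-3}).
  \end{align*}
  Hence, for $n\geq n_1$ with $n_1$ large, $w_n^\pm=n^\alpha\pm n^{\alpha-1/2}$ are increasing and $(J-1)w^+\leq0\leq(J-1)w^-$. Since $q_n>0$, the maximum principle on $[n_1,n_2]$ yields
  \begin{align*}
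    \frac{\phi_{n_2}}{w_{n_2}^-}(w_n^--w_{n_1}^-)\leq\phi_n\leq\phi_{n_1}+\frac{\phi_{n_2}}{w_{n_2}^+}w_n^+.
  \end{align*}
  Taking $n=n_1+1$ we get $\phi_{n_2}\asymp n_2^\alpha$. The first identity of the proof then shows $\phi_{n+1}-\phi_n=O(n^{\alpha-1})$, which implies the bound for $D\phi$.
\end{proof}

\section{Analysis of the linearized operator} \label{S:Kol}

\subsection{Settings and basic results} \label{SS:Basic}
For $\omega_0\in\mathcal{Y}_m$ write $e^{t\LL}\omega_0=\sum_{n\geq\max\{2,|m|\}}\omega_n(t)Y_n^m$. By \eqref{E:Rec},
\begin{align} \label{E:Modes}
  \dot\omega_n=-\nu(\lambda_n-2)\omega_n-iam(a_n\beta_{n-1}\omega_{n-1}+a_{n+1}\beta_{n+1}\omega_{n+1}).
\end{align}
Multiplication of $\omega_n$ by $(-1)^n$ reverses the sign of $am$, so we assume $a,m>0$. Set
\begin{align*}
  \ep=\frac{\nu}{am}, \quad T=amt, \quad H=J-i\ep A, \quad S(T)=e^{-iTH}.
\end{align*}
Each $S(T)$ is a contraction and is equal to its transpose. Since $\beta_2=0$, the sequence $u=(\beta_n^{1/2}\omega_n)_{n\geq n_0}$ is given by $u(t)=e^{-4\nu t}S(T)u(0)$. Therefore
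\begin{align} \label{E:Red}
  Q_m^{s,r}(t)\asymp e^{-4\ep T}\|N^{-r}S(T)N^{-s}\|, \quad \Phi:=\Phi_m(t)=\ep m^2T+m\min\{\ep T^2,\sqrt\ep\,T\},
\end{align}
and $\nu a^2m^2t^3=\ep T^3$. As $\ep T\leq\Phi$, the factor $e^{-4\ep T}$ plays no role in Theorem \ref{T:Q}. Unless it appears together with $\nu$, the letter $t$ denotes from now on a running rescaled time.

\begin{lemma} \label{L:Davies}
  For $0\leq t\leq\tau$ and $d\in[-1,1]$ we have $\|e^{dn}e^{-\tau(1-H)}S(t)e^{-dn}\|\leq e^{Cd^2\tau}$.
\end{lemma}

\begin{proof}
  With $g_n=dn$, the operator is the exponential of $-\tau(1-J^g)-itJ^g-\ep(t+i\tau)A$. By \eqref{E:Hardy} and \eqref{E:Jg}, the real part of the form of the latter is at most $-\frac\tau2\|Ku\|^2+C\tau[u]\|du\|\leq Cd^2\tau\|u\|^2$.
\end{proof}

The next lemma expresses the vorticity depletion. It is also valid for $\ep=0$.

\begin{lemma} \label{L:Depl}
  Let $p=\kappa_{m'}$ with an integer $1\leq m'\leq m$. For $0<R\leq L$ and every sequence $u$,
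  \begin{align*}
    \|\Pi_Ru\|\leq C\Bigl(\frac RL\Bigr)^p\mathcal{M}, \quad \mathcal{M}=(1+\ep L^2)\sum_{j=0}^{\lceil p\rceil}\Bigl(\frac Lm\Bigr)^{2j}\|\Pi_L(1-H^2)^ju\|.
  \end{align*}
\end{lemma}

\begin{proof}
  Suppose first that $\Pi_{R'}(1\mp H)v=0$. Then $|v_n|\leq(J|v|)_n$ for $n\leq R'$. The entries $b_n$ decrease with $m$, so $|v|$, extended by zero, satisfies the same inequality for the matrix $J$ of wave number $m'$. By \eqref{E:Wron} for that matrix, $|v_n|/\phi_n$ is nondecreasing for $n\leq R'$. Lemma \ref{L:Phi} for $m'$ gives
  \begin{align} \label{E:Hom}
    \|\Pi_Rv\|\leq C(R/R')^p\|\Pi_{R'}v\|, \quad R\leq R'.
  \end{align}

  To prove the lemma we may assume $n_0\leq R\leq L/2$. Let $R_i=2^iR$ for $0\leq i\leq I$, where $L/4<R_I\leq L/2$. Put $f=(1-H^2)u$ and $v=(1\pm H)u$, so that $(1\mp H)v=f$. By \eqref{E:Hardy} there is $v^i$ in the range of $\Pi_{R_i}$ with
  \begin{align*}
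    \Pi_{R_i}(1\mp H)v^i=\Pi_{R_i}f, \quad \|v^i\|\leq C(R_i/m)^2\|\Pi_{R_i}f\|.
  \end{align*}
  We apply \eqref{E:Hom} to $v^i-v^{i-1}$ with $R'=R_{i-1}$ and to $v-v^I$ with $R'=R_I$. Adding the results for the two signs, we obtain
  \begin{align*}
    \|\Pi_Ru\|\leq C(1+\ep L^2)\Bigl(\frac RL\Bigr)^p\|\Pi_Lu\|+C\sum_{i=0}^I\Bigl(\frac R{R_i}\Bigr)^p\Bigl(\frac{R_i}m\Bigr)^2\|\Pi_{R_i}f\|.
  \end{align*}
  Let $x_j(R)=(L/m)^{2j}\|\Pi_R(1-H^2)^ju\|$. If $x_{j+1}(R)\leq C(R/L)^q\mathcal{M}$ for all $R\leq L$, the last inequality for $(1-H^2)^ju$ gives $x_j(R)\leq C(R/L)^{\min\{p,q+1\}}\mathcal{M}$. We start from $x_{\lceil p\rceil}\leq\mathcal{M}$ and descend to $j=0$.
\end{proof}

\subsection{Complex deformation} \label{SS:Deform}
The matrix $D$ is real and skew-symmetric with entries $O(n)$, and $N^sDN^{-s}-D$ is bounded for each $s$. By the commutator theorem \cite[Section X.5]{ReeSim75}, $D$ generates a unitary group $e^{zD}$, $z\in\mathbb{R}$, and this group acts continuously on every $\hh^s$.

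\begin{lemma} \label{L:Deform}
  There is an absolute constant $\sigma_0\in(0,1)$ with the following property. For every weight $g$ there are holomorphic families $J_z^g$ and $X_z^g$, $|z|<2\sigma_0$, such that $J_z^g$ is uniformly bounded on $\hh$ and $\hh^{\pm1}$, and
  \begin{align} \label{E:Def_Bd}
    |((1-(J_z^g)^2)u,v)|\leq C[u][v], \quad |((X_z^g-X)u,v)|\leq\tfrac14\|Nu\|\|Nv\|.
  \end{align}
  The families $J_z$ and $X_z$ for $g=0$ equal $e^{-zD}Je^{zD}$ and $e^{-zD}Xe^{zD}$ for real $z$, and $e^{-g}J_z^g=J_ze^{-g}$, $e^{-g}X_z^g=X_ze^{-g}$. For $0\leq\sigma\leq\sigma_0$, the operator $H_\sigma^g=J_{-i\sigma}^g-i\ep(X_{-i\sigma}^g-6)$ satisfies
  \begin{align} \label{E:Diss}
    \re(iH_\sigma^gu,u)\geq\re(iJ^gu,u)+\frac\sigma8\|Ku\|^2+\frac\ep4\|Nu\|^2-C\sigma\|du\|^2, \quad u\in\hh^1.
  \end{align}
\end{lemma}

\begin{proof}
  We use three Banach spaces of bounded operators $M$ on $\hh$, each normed by $\|M\|$ and the best constants in its definition. The algebra $\mathfrak{A}$ consists of those $M$ for which $M$ and $M^*$ are bounded for the norms $[u]$ and $\|Nu\|$. The space $\mathfrak{I}\subset\mathfrak{A}$ is defined by the further condition $\|Mu\|+\|M^*u\|\leq C[u]$, and $\mathfrak{F}$ is defined by $|(Mu,v)|\leq C[u][v]$. The spaces $\mathfrak{I}$, $\mathfrak{F}$, and $\mathcal{B}(\hh^1,\hh^{-1})$ are stable under left and right multiplication by $\mathfrak{A}$, and $\mathfrak{I}\cdot\mathfrak{I}\subset\mathfrak{F}$.

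  Let $F=m^2X^{-1}$ and $G=(X-2)^{-1}$. By Lemmas \ref{L:Comm} and \ref{L:Weight}, the norms of $J^g\in\mathfrak{A}$, $F,G\in\mathfrak{I}$, and $1-(J^g)^2\in\mathfrak{F}$ are bounded by an absolute constant. Also,
  \begin{align*}
    V=\mathcal{V}(F,G):=12(2m^{-2}F+F-6m^{-2}F^2)G.
  \end{align*}
  Omitting the superscript $g$, we solve the polynomial system
  \begin{gather*}
    J_z'=1-J_z^2-\mathcal{V}(F_z,G_z), \quad F_z'=-J_zF_z-F_zJ_z, \\
    G_z'=-J_zG_z-G_zJ_z-4G_zJ_zG_z, \quad X_z'=X_zJ_z+J_zX_z
  \end{gather*}
  in $\mathfrak{A}\times\mathfrak{I}\times\mathfrak{I}\times\mathcal{B}(\hh^1,\hh^{-1})$ with initial value $(J^g,F,G,X)$. Picard iteration gives a holomorphic solution on a disc, with radius and bounds independent of $m$ and $g$. For $g=0$ and real $z$, the conjugates of $J,F,G,X$ by $e^{zD}$ solve the same system by \eqref{E:Comm}, so they coincide with this solution. The relations with $e^{-g}$ hold for each Taylor coefficient, since these are polynomials in the initial values.

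  The operator $P_z=1-J_z^2$ solves the linear equation $P_z'=-(P_z-V_z)J_z-J_z(P_z-V_z)$, where $V_z=\mathcal{V}(F_z,G_z)$ is bounded in $\mathfrak{F}$. Hence $P_z$ and $J_z'$ are holomorphic and bounded in $\mathfrak{F}$. This proves \eqref{E:Def_Bd} for small $\sigma_0$. By Taylor's formula, \eqref{E:Hardy}, and \eqref{E:Jg},
  \begin{align*}
    \re(i(J_{-i\sigma}^g-J^g)u,u)&\geq\sigma\re((1-(J^g)^2-V)u,u)-C\sigma^2[u]^2 \\
    &\geq\tfrac\sigma4\|Ku\|^2-C\sigma[u]\|du\|-C\sigma^2[u]^2.
  \end{align*}
  Young's inequality and $A\geq X/2$ give \eqref{E:Diss}.
\end{proof}

Let $H_\sigma$ be the operator $H_\sigma^g$ with $g=0$, defined through its form, and $S_\sigma(t)=e^{-itH_\sigma}$.

\begin{lemma} \label{L:Smooth}
  For $0<\sigma\leq\sigma_0$, $t\geq1/3$, and every integer $j\geq0$,
  \begin{align*}
    \|(1-H_\sigma^2)^jS_\sigma(t)\|\leq C(\sigma t)^{-j}e^{-c(m\sqrt{\sigma\ep}+\ep m^2)t}.
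  \end{align*}
\end{lemma}

\begin{proof}
  The case $j=0$ follows from \eqref{E:Diss} and \eqref{E:Hardy}. By \eqref{E:Diss}, $S_\sigma(t)$ is a contraction, and both $u=S_\sigma(\cdot)f$ and $u=S_\sigma(\cdot)^*f$ satisfy
  \begin{align*}
    \int_0^\infty(\sigma\|Ku\|^2+\ep\|Nu\|^2)\,dt\leq C\|f\|^2.
  \end{align*}
  The form of $1+iH_\sigma$ is sectorial with a uniform angle, so $\|H_\sigma S_\sigma(t)\|\leq C(1+t^{-1})$. With $z=-i\sigma$ we have, on the domain of $H_\sigma^2$,
  \begin{align*}
    1-H_\sigma^2=(1-J_z^2)+i\ep J_z(X_z-6)+i\ep(X_z-6)H_\sigma.
  \end{align*}
  Hence \eqref{E:Def_Bd} and the Cauchy--Schwarz inequality give
  \begin{align*}
    t\,|((1-H_\sigma^2)S_\sigma(t)f,h)|&=\Bigl|\int_0^t((1-H_\sigma^2)S_\sigma(\tau)f,S_\sigma(t-\tau)^*h)\,d\tau\Bigr| \\
    &\leq C(\sigma^{-1}\|f\|+\|H_\sigma f\|)\|h\|.
  \end{align*}
  Thus $\|(1-H_\sigma^2)S_\sigma(2t)\|\leq Ct^{-1}(\sigma^{-1}+t^{-1})$ for all $t>0$. We apply this on $j$ equal parts of $[0,t/2]$, and the case $j=0$ on $[t/2,t]$.
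\end{proof}

We now transfer this estimate to the undeformed semigroup.

\begin{lemma} \label{L:Key}
  For $T\geq1$, $0<R\leq\infty$, and every integer $j\geq0$,
  \begin{align*}
    \|\Pi_R(1-H^2)^jS(T)\Pi_R\|\leq C\Bigl(\frac1T+\frac{\min\{R^2,(\ep T)^{-1}\}}{T^2}\Bigr)^je^{-c\Phi}.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $T_0=T/3$ and $\sigma_1=c_0\min\{1,\max\{\ep T^2,T/R^2\}\}$ with a small absolute constant $c_0\leq\sigma_0$. Take an increasing $C^1$ function $\sigma(t)$ with $\sigma(0)=0$ and $\sigma(T_0)=\sigma_1$. Let $\mathcal{U}\colon v(0)\mapsto v(T_0)$ be the solution operator of
  \begin{align} \label{E:Ramp}
    \dot v=i\dot\sigma Dv-iH_{\sigma(t)}v.
  \end{align}
  We claim that
  \begin{align} \label{E:Factor}
    S(2T_0+\tau)=\mathcal{U}^{\mathsf T}S_{\sigma_1}(\tau)\,\mathcal{U}, \quad \tau>0.
  \end{align}
  Extend $\sigma$ by $\sigma_1$ to $[T_0,T_0+\tau]$, and then by reflection to $[0,2T_0+\tau]$. For $|\zeta|<2$ consider
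  \begin{align*}
    \dot v=-\zeta\dot\sigma Dv-iJ_{\zeta\sigma(t)}v-\ep(X_{\zeta\sigma(t)}-6)v, \quad v(0)=f.
  \end{align*}
  By Lemma \ref{L:Lions}, $v(2T_0+\tau)$ is holomorphic in $\zeta$. For real $\zeta$ the solution is $e^{-\zeta\sigma(t)D}S(t)f$, and $\sigma$ vanishes at both ends. Thus $v(2T_0+\tau)=S(2T_0+\tau)f$ for all $\zeta$, in particular for $\zeta=-i$. Since $J_z$ and $X_z$ are symmetric matrices and $D^{\mathsf T}=-D$, the solution operator on the last interval is $\mathcal{U}^{\mathsf T}$. This proves \eqref{E:Factor}.

  We apply $(1+\partial_\tau^2)^j$ to \eqref{E:Factor} at $\tau=T_0$. In view of Lemma \ref{L:Smooth}, it remains to choose $\sigma(t)$ so that $\|\mathcal{U}\Pi_R\|\leq C$.

  \textbf{Case 1:} $\ep T^2\geq T/R^2$. Let $\sigma(t)=\sigma_1(t/T_0)^2$. Then $\dot\sigma^2\leq36c_0\ep\sigma$, and \eqref{E:Hardy} gives $|\dot\sigma(Dv,v)|\leq\frac\sigma8\|Kv\|^2+\frac\ep4\|Nv\|^2$ for small $c_0$. Hence $\|\mathcal{U}\|\leq1$ by \eqref{E:Diss}.

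  \textbf{Case 2:} $\ep T^2<T/R^2$. Let $\dot\sigma=\gamma(t)=\gamma_0(2-t/T_0)$ with $\gamma_0=2\sigma_1/T$. Let $g(t)$ be given by \eqref{E:Weight} with $\gamma=\gamma(t)$ and $n_*=M_0T_0$. We fix the absolute constant $M_0$ below, and then take $c_0$ so small that $\gamma n_*\leq1$. For $f=\Pi_Rf$, Lemma \ref{L:Lions} provides a solution of
  \begin{align*}
    \dot w=(\dot g+i\gamma D^g-iH_{\sigma(t)}^g)w, \quad w(0)=e^{g(0)}f,
  \end{align*}
  and $e^{-g}w$ is the solution of \eqref{E:Ramp} with data $f$. The Hermitian part of $i\gamma D^g-iJ^g$ is tridiagonal with zero diagonal, and its $(n,n-1)$ entry is
  \begin{align*}
    ib_n(\gamma n\cosh d_n-\sinh d_n).
  \end{align*}
  If $n\leq n_*$, then $\gamma n=d_n$, so the linear terms cancel and the modulus is at most $d_n^3\leq nd_n/n_*$. If $n>n_*$, it is at most $\gamma n=nd_n/n_*$. Furthermore $d_n^2\leq nd_n/n_*$ and $-\dot g_n\geq nd_n/(4T_0)$. By \eqref{E:Diss},
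  \begin{align*}
    \frac12\frac{d}{dt}\|w\|^2\leq\Bigl(\frac{C}{n_*}-\frac1{4T_0}\Bigr)\sum_nnd_n|w_n|^2\leq0
  \end{align*}
  for $M_0=4C$. Since $g\geq0$ and $g_n(0)\leq2\gamma_0R^2\leq4$ for $n\leq R$, we get $\|\mathcal{U}f\|\leq e^4\|f\|$.
\end{proof}

\subsection{Upper estimates for the semigroup} \label{SS:Upper}
For $T\geq m$ we introduce the scales
\begin{align*}
  L_*=\min\bigl\{m\max\{1,\sqrt{\ep T^3}\},\sqrt{mT}\bigr\}, \quad R_*=mT/L_*,
\end{align*}
which satisfy $m\leq L_*\leq\sqrt{mT}\leq R_*\leq T$, and we set $W_*=R_*^{-r}L_*^{-\min\{s,\kappa_m\}}\Sigma(L_*)$. If $s\geq\kappa_m$, then $m\leq s$, so in that case the constants may depend on $m$. Since $(m\ep T^2)^{1/2}\leq1+\Phi$, the function $W=W_m^{s,r}$ in Theorem \ref{T:Q} satisfies
\begin{align} \label{E:W}
  cW\leq W_*\leq C(1+\Phi)^sW.
\end{align}

\begin{lemma} \label{L:Block}
  Let $p=\kappa_{m'}$ with $1\leq m'\leq m$. For $T\geq m$ and $R_1,R_2\in[m,\infty]$,
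  \begin{align*}
    \|\Pi_{R_2}S(T)\Pi_{R_1}\|\leq C\min\Bigl\{1,\frac{R_1\min\{R_2,R_*\}}{mT}\Bigr\}^pe^{-c\Phi}.
  \end{align*}
\end{lemma}

\begin{proof}
  The left-hand side is symmetric in $R_1$ and $R_2$, and the right-hand side is smaller for the order $R_1\leq R_2$, which we assume. By Lemma \ref{L:Key} with $j=0$ we may also assume $R_1\min\{R_2,R_*\}<mT$. Then $\min\{R_2,R_*\}<T$, and hence $\min\{R_2,(\ep T)^{-1/2}\}\leq\min\{R_2,R_*\}$.

  If $R_2\geq\sqrt{mT}$, let $L=mT/\min\{R_2,R_*\}\in[R_1,\sqrt{mT}]$. The bound in Lemma \ref{L:Key} with $R=R_2$ is at most $C(m/L)^{2j}e^{-c\Phi}$, and we apply Lemma \ref{L:Depl} to $u=S(T)\Pi_{R_2}f$ with $R=R_1$. If $R_2<\sqrt{mT}$, let $L=\sqrt{mT}$. Lemma \ref{L:Key} with $R=L$ gives the same bound, and we apply Lemma \ref{L:Depl} once on the left and, after transposition, once on the right. In both cases the factors $1+\ep L^2\leq1+\Phi$ are absorbed by the exponential.
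\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:Q}]
  If $T\leq m$, then $\ep T^3\leq\Phi\leq2\ep m^2T$, and it suffices to use $\|S(T)\|\leq e^{-\ep m^2T/2}$ and $N\geq m$. Let $T\geq m$. The case $s=0$ is contained in Lemma \ref{L:Block}, so let $s>0$. We divide the column indices into the sets $2^{i-1}L_*<n\leq2^iL_*$, $i\in\mathbb{Z}$. We divide the row indices into $n>R_*/2$, labelled by $k=0$, and $2^{-k-1}R_*<n\leq2^{-k}R_*$, $k\geq1$. By Lemma \ref{L:Block}, the block $(k,i)$ of $N^{-r}S(T)N^{-s}$ has norm at most
  \begin{align*}
    CR_*^{-r}L_*^{-s}e^{-c\Phi}x_{ki}, \quad x_{ki}=2^{kr-is}\min\{1,2^{(i-k)p}\},
  \end{align*}
  and only the $i$ with $2^iL_*\geq1$ occur. If $s<\kappa_m$, let $p$ be the least $\kappa_{m'}$ which exceeds $s$. Then $x_{ki}\leq2^{-(i-k)s}\min\{1,2^{(i-k)p}\}$, which is summable in $i-k$, so $(x_{ki})$ is bounded on $\ell^2$. If $s\geq\kappa_m$, let $p=\kappa_m>r$. Then $(\sum x_{ki}^2)^{1/2}\leq CL_*^{s-\kappa_m}\Sigma(L_*)$. In both cases $\|N^{-r}S(T)N^{-s}\|\leq CW_*e^{-c\Phi}$, and we conclude by \eqref{E:Red} and \eqref{E:W}.
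\end{proof}

\subsection{Lower estimates for the semigroup} \label{SS:Lower}
Let $\ell^2=m^2+m\ep^{-1/2}$ and $E=\ep\ell^2=\ep m^2+m\sqrt\ep$. Note that $m^2/\ell^2\leq E$.

\begin{lemma} \label{L:Eig}
  There exist $\zeta\in\mathbb{C}$ and a unit vector $\psi$ such that
  \begin{align*}
    (1-H)\psi=\zeta\psi, \quad |\zeta|\leq CE, \quad \|e^{n/\ell}\psi\|\leq C.
  \end{align*}
\end{lemma}

\begin{proof}
  We apply Lemma \ref{L:Trace} to $P_1=E+1-J$ and $P_2=\ep A$. Let $h_1\leq h_2\leq\cdots$ and $f_k$ be the eigenvalues and orthonormal eigenvectors of $P_1+P_2$.

  Take $m$ tent functions of width comparable to $\ell/m$, with separated supports in $[3\ell,C\ell]$. By \eqref{E:Form} and the min-max principle, $h_m\leq CE$. For $k\leq m$, \eqref{E:Hardy} then gives $m^2(X^{-1}f_k,f_k)\leq CE$, whence $(P_2f_k,f_k)\geq c\ep m^2(1+E^{-1})\geq cE$. Thus the right-hand side of \eqref{E:Trace} is at least $cmE^{-2}$.

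  On the span of $f_1,\dots,f_k$ we have $\sum|u_n-u_{n-1}|^2\leq4h_k\|u\|^2$ and $\|Nu\|^2\leq2\ep^{-1}h_k\|u\|^2$. Divide the indices $n\leq3(h_k/\ep)^{1/2}$ into at most $Ch_k\ep^{-1/2}$ intervals, each with at most $\max\{1,ch_k^{-1/2}\}$ elements. By Poincar\'e's inequality, an element of the span with zero mean on each interval vanishes. Hence $h_k\geq ck\sqrt\ep$. Also $h_k\geq E$ and $h_k\geq\ep\lambda_{n_0+k-1}/2\geq\ep mk/2$. Therefore $h_k\geq cE(1+k/m)$ and $\sum h_k^{-3/2}\leq CmE^{-3/2}$.

  By \eqref{E:Trace}, the compact operator $(E+1-H)^{-1}$ has an eigenvalue of modulus at least $c/E$. This gives $\zeta$ and $\psi$. Since $\ep\lambda_n\to\infty$, the eigenvalue equation shows that $\psi$ decays faster than any exponential. Let $g_n=n/\ell$ and $v=e^g\psi$. We take the inner product of $(1-J^g+i\ep A)v=\zeta v$ with $v$ and add the real and imaginary parts. By \eqref{E:Hardy} and \eqref{E:Jg} we get $\ep\|Nv\|^2\leq CE\|v\|^2$, and so $\|v\|\leq2\|\Pi_{C\ell}v\|\leq C$.
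\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:Q}]
  Let $\mathcal{N}=\|N^{-r}S(T)N^{-s}\|=\|N^{-s}S(T)N^{-r}\|$. We often use that $\|Nu\|\leq R\|u\|$ implies $\|N^{-r}u\|\geq R^{-r}\|u\|$, by Jensen's inequality. The constants $M$, $c_1$, and $c_2$ below are fixed in Cases 3 and 4. Cases 1 and 2 work for any choice of them.

  \textbf{Case 1:} $T\leq Mm$. For $u=S(t)e_{n_0}$ the quotient $x=\|Nu\|^2/\|u\|^2$ satisfies
  \begin{align*}
    \dot x=-2i\frac{(Du,u)}{\|u\|^2}-2\ep\Bigl(\frac{\|Xu\|^2}{\|u\|^2}-x^2\Bigr)\leq C\sqrt x.
  \end{align*}
  Hence $x\leq Cm^2$ on $[0,T]$ and $\|u(T)\|\geq e^{-C\ep m^2T}$. Thus $\mathcal{N}\geq cm^{-s-r}e^{-C\Phi}$, as required. In the other cases $T\geq Mm$, and by \eqref{E:W} it suffices to show $\mathcal{N}\geq cW_*e^{-C\Phi}$.

  \textbf{Case 2:} $\ep T^2\geq c_1$. Here $L_*\asymp R_*\asymp\sqrt{mT}\geq c\ell$ and $ET\leq C\Phi$. Testing with $\psi$ from Lemma \ref{L:Eig} gives $\mathcal{N}\geq c\ell^{-s-r}e^{-C\Phi}$. This suffices if $s<\kappa_m$, and also if $s\geq\kappa_m$ and $\ep\geq1$, since then $\ell\asymp1$. Let $s\geq\kappa_m$ and $\ep\leq1$, so that $E\leq C\ell^{-2}$. By \eqref{E:Wron} and Lemma \ref{L:Phi}, $y_n=\psi_n/\phi_n$ satisfies
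  \begin{align*}
    |y_{n+1}-y_n|\leq Cn\ell^{-2}\max_{l\leq n}|y_l|, \quad n\leq C\ell.
  \end{align*}
  Thus $|y_n|\leq C|y_{n_0}|$ for $n\leq C\ell$, which implies $|y_{n_0}|\geq c\ell^{-\kappa_m}$, and $|y_n|\geq|y_{n_0}|/2$ for $n\leq c\ell$. Consequently
  \begin{align*}
    \mathcal{N}\geq e^{-C\Phi}\|N^{-s}\psi\|/\|N^r\psi\|\geq c\ell^{-r-\kappa_m}\Sigma(\ell)e^{-C\Phi}\geq cW_*e^{-C\Phi}.
  \end{align*}

  \textbf{Case 3:} $m\ep T^2\leq c_2$, where $c_2\leq1$. Then $m^2\ep T^3\leq L_*^2\leq mT$. Let $R=M_1L_*$ with $M_1\geq3$, and suppose that $f$ satisfies
  \begin{align} \label{E:Packet}
    \|Nf\|\leq CR\|f\|, \quad \|Kf\|\leq CmR^{-1}\|f\|
  \end{align}
  with $C$ independent of $M_1$. For $v=e^{-itJ}f$, Lemma \ref{L:Comm} gives $\frac{d}{dt}\|Nv\|\leq C\|Kf\|$, so $\|Nv\|\leq C(R+mT/R)\|f\|$ on $[0,T]$. Since $\frac{d}{dt}\|S(t)f-v\|^2\leq\ep\|Nv\|^2$,
  \begin{align*}
    \|S(T)f-v(T)\|^2\leq C(M_1^2c_2+M_1^{-2})\|f\|^2\leq\tfrac1{16}\|f\|^2
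  \end{align*}
  if we take $M_1$ large and then $c_2$ small. Therefore
  \begin{align} \label{E:Stay}
    \|\Pi_{CR_*}S(T)f\|\geq\tfrac12\|f\|.
  \end{align}
  A tent function on $[3R,6R]$ satisfies \eqref{E:Packet}. This gives $\mathcal{N}\geq cR_*^{-r}L_*^{-s}$ and settles the case $s<\kappa_m$.

  Let $s\geq\kappa=\kappa_m$ and $f_0=\|N^{-s}\Pi_R\phi\|^{-2}N^{-2s}\Pi_R\phi$, so that $\|N^sf_0\|\asymp\Sigma(R)^{-1}$. Put $u(\tau)=e^{-\tau(1-H)}f_0$ and $w(\tau)=e^{-\tau(1-J)}f_0$. Both decay exponentially in $n$ by Lemma \ref{L:Davies}, and $|u_n|\leq w_n$ by Trotter's formula. From $J\phi=\phi$, $(J-1)X\phi=-2D\phi$, and Lemma \ref{L:Phi} we obtain for $\tau\leq2R^2$
  \begin{align} \label{E:Mom}
    \sum\phi_nw_n=1, \quad \sum\lambda_n\phi_nw_n\leq CR^2, \quad \Bigl|\sum\phi_nu_n-1\Bigr|\leq C\ep R^4.
  \end{align}
  Here $\ep R^4\leq M_1^4mc_2$ is small if $c_2$ is. Hence $\sum_{n\leq CR}\phi_n|u_n|\geq1/2$ and $\|u(\tau)\|\geq cR^{-\kappa}$.

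  On the other hand, Lemma \ref{L:Depl} with $\ep=0$ gives $\|e^{-\tau(1-J)}\Pi_{R'}\|\leq C(R'/R)^\kappa$ for $R'\leq R$ and $\tau\geq R^2/2$. Summing over the dyadic pieces of $f_0$, we get $\|w\|\leq CR^{-\kappa}$ for such $\tau$. For $R^2\leq\tau\leq2R^2$ it follows that $((1-J)w,w)\leq CR^{-2\kappa-2}$, and so $\sup_nw_n\leq CR^{-\kappa-1/2}$ by \eqref{E:Form}. Together with \eqref{E:Mom} this yields $\|Nu\|\leq\|Nw\|\leq CR^{1-\kappa}$. Also $\int_{R^2}^{2R^2}\|Ku\|^2d\tau\leq\|u(R^2)\|^2$. Thus $f=u(\tau)$ satisfies \eqref{E:Packet} for some $\tau\in[R^2,2R^2]$. By \eqref{E:Stay} and Lemma \ref{L:Davies} with $d=-1/R_*$,
  \begin{align*}
    cR^{-\kappa}\leq\|\Pi_{CR_*}e^{-\tau(1-H)}S(T)f_0\|\leq C\|e^{-n/R_*}S(T)f_0\|\leq CR_*^r\,\mathcal{N}\,\Sigma(R)^{-1},
  \end{align*}
  that is, $\mathcal{N}\geq cW_*$.

  \textbf{Case 4:} $c_2/m<\ep T^2<c_1$, where $c_1\leq1$. We take $c_1\leq c_2/(1+s)$, so that only $s<\kappa_m$ occurs. Let $R=\sqrt{mT}\asymp L_*\asymp R_*$ and $k=m/R\leq M^{-1/2}$. Then $kR=k^2T=m$ and $E\leq2k^2$. We first show that, for large $M$ and an absolute constant $C_0\geq1$,
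  \begin{align} \label{E:Doub}
    \|\Pi_n\psi\|\leq C_0e^{C_0kn}\|\Pi_R\psi\|, \quad n\geq R.
  \end{align}
  Let $\xi$ be a cutoff with $\xi_n=1$ for $n\leq3R/4$, $\xi_n=0$ for $n\geq R-1$, and $|\xi_n-\xi_{n-1}|\leq C/R$. Then
  \begin{align*}
    ((1-J)\xi\psi,\xi\psi)=\re\zeta\,\|\xi\psi\|^2+\sum b_n(\xi_n-\xi_{n-1})^2\re(\psi_n\overline{\psi_{n-1}})\leq Ck^2\|\Pi_R\psi\|^2.
  \end{align*}
  Set $\chi_n=b_n(\psi_n-\psi_{n-1})$ and $x_n=|\psi_n|+|\chi_n|/k$. By \eqref{E:Form}, $x_n\leq CR^{-1/2}\|\Pi_R\psi\|$ for some $n\in[R/2,3R/4]$. For $R/2\leq n\leq C\ell$ we have $b_{n+1}\geq1/4$ and
  \begin{align*}
    |\chi_{n+1}-\chi_n|=|q_n-\zeta+i\ep(\lambda_n-6)|\,|\psi_n|\leq Ck^2|\psi_n|,
  \end{align*}
  so $x_{n+1}\leq(1+Ck)x_n$. This proves \eqref{E:Doub} for $n\leq C\ell$, and then for all $n$ because $\|\Pi_{C\ell}\psi\|\geq1/2$.

  Let $d=4C_0k$, and fix $M$ so that $d\leq1$. By \eqref{E:Doub}, $\|e^{-dn/2}\psi\|\leq C\|\Pi_R\psi\|$. Put
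  \begin{align*}
    f=\|\Pi_R\psi\|^{-1}e^{-T(1-H)}\Pi_R\overline\psi, \quad u(t)=S(t)f.
  \end{align*}
  Lemma \ref{L:Davies} gives $\|e^{dn}u(t)\|\leq e^{Cm}$ for $t\leq T$. Since $H$ is a symmetric matrix,
  \begin{align*}
    |e^{-T\zeta}|\,\|\Pi_R\psi\|=\Bigl|\sum f_n\psi_n\Bigr|\leq\|f\|^{1/2}\|e^{dn}f\|^{1/2}\|e^{-dn/2}\psi\|,
  \end{align*}
  whence $\|f\|\geq e^{-Cm}$. Let $h(t)=\log(\|f\|/\|u(t)\|)$. As long as $h\leq m$ we have $\|e^{dn}u\|\leq e^{Cm}\|u\|$. Since $dR=4C_0m$, this implies $\|Nu\|\leq CR\|u\|$ and $\|N^su\|\leq CR^s\|u\|$, and in particular $\dot h\leq C\ep R^2$. For small $c_1$ we conclude by continuity that $h\leq Cm\ep T^2<m$ on $[0,T]$. Hence $\mathcal{N}\geq cR^{-s-r}e^{-Cm\ep T^2}\geq cW_*e^{-C\Phi}$.
\end{proof}

\begin{remark} \label{R:Sat}
  If $s\geq r>\kappa_m$, we sum the bounds of Lemma \ref{L:Block} with $p=\kappa_m$ over dyadic $R_1$ and $R_2$ and get $\|N^{-r}S(T)N^{-s}\|\leq C\langle T\rangle^{-\kappa_m}e^{-c\Phi}$. No bound $C\langle T\rangle^{-p}$ with $p>\kappa_m$ holds uniformly in $\ep$. Indeed, letting $\ep\to0$, the function $F(z)=(e^{-z(1-J)}e_{n_0},e_{n_0})$ would be $O(|1+z|^{-p})$ on the imaginary axis, and so for $\re z\geq0$ by the Phragm\'en--Lindel\"of principle. But the first two relations in \eqref{E:Mom} also hold for $f_0=e_{n_0}$, and they give $F(2R^2)=\|w(R^2)\|^2\geq cR^{-2\kappa_m}$.
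\end{remark}

\subsection{Estimates for the kernel part} \label{SS:Kernel}
Let $m=1,2$. We integrate \eqref{E:Modes} for $n=2$ and use the symmetry of $S$. This gives
\begin{align} \label{E:P_y}
  e^{4\nu t}P_m^s(t)=\|N^{-s}B^{1/2}y(T)\|, \quad y_n(T)=\frac{a_3}{\sqrt2}\,i^{n-3}\int_0^T(S(\tau)e_3)_n\,d\tau.
\end{align}
The sequence $y$ solves
\begin{align} \label{E:y}
  \dot y-\partial y+\ep Ay=\frac{a_3}{\sqrt2}e_3, \quad y(0)=0,
\end{align}
and the semigroup of this equation is unitarily equivalent to $S$. Recall that $\rho=\min\{T,\ep^{-1/3},\ep^{-1}\}$.

\begin{lemma} \label{L:Front}
  If $\rho\geq1$, then $\|y(T)-\vartheta_m\Pi_T(e^{-\ep n^3/3})_{n\geq3}\|\leq C\rho^{1/6}$.
\end{lemma}

\begin{proof}
  Let $\eta$ solve $b_4\eta_4=a_3/\sqrt2$ and $b_{n+1}\eta_{n+1}=b_n\eta_{n-1}$ for $n\geq4$. By \eqref{E:b_asy}, $b_n/b_{n+1}=1+O(n^{-3})$, so the even and the odd terms converge at the rate $n^{-2}$. The even terms are $\eta_{2k}=\beta_{2k}^{-1/2}\prod_{j=1}^{k-1}a_{2j+1}/a_{2j+2}$, and they tend to $\vartheta_m$ by \eqref{E:Wallis}. We choose the free value $\eta_3$ so that the odd terms have the same limit. Then $\eta_n=\vartheta_m+O(n^{-2})$.

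  Let $h=\rho^{1/3}$, and let $\chi$ be smooth with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Set
  \begin{align*}
    F(t,x)=e^{-\ep x^3/3}\chi\Bigl(\frac{x-t-5}{h}\Bigr), \quad \tilde y_n(t)=\eta_nF(t,n+\tfrac12).
  \end{align*}
  Then $F_t+F_x+\ep x^2F=0$ and $\lambda_n-6=(n+\frac12)^2-\frac{25}4$. Let $\mathcal{R}$ be the error obtained by inserting $\tilde y$ into \eqref{E:y}. We have $\mathcal{R}_3=O(\ep)$. For $n\geq4$,
  \begin{align*}
    -(\partial\tilde y)_n=b_n\eta_{n-1}\{F(t,n+\tfrac32)-F(t,n-\tfrac12)\}, \quad 2b_n\eta_{n-1}=\eta_n+O(n^{-2}).
  \end{align*}
  Hence $|\mathcal{R}_n|$ is bounded by the maximum of $C(\ep|F|+n^{-2}|F_x|+|F_{xxx}|)$ over $|x-n-\frac12|\leq1$. Since $\ep^{1/3}\leq1/h\leq1$,
  \begin{align*}
    |\mathcal{R}_n|\leq C\ep e^{-c\ep n^3}+C(h^{-3}e^{-c\ep t^3}+n^{-2})\mathbf{1}_{\{t+3\leq n\leq t+h+6\}}.
  \end{align*}
  Thus $\|\mathcal{R}(t)\|\leq C(\ep^{5/6}+h^{-5/2}e^{-c\ep t^3}+\langle t\rangle^{-3/2})$. We use Duhamel's formula, with $\int_0^\infty\|S(t)\|\,dt\leq C\ep^{-1/2}$ from Lemma \ref{L:Key} for the first term and $\|S(t)\|\leq1$ for the others. As $\|\tilde y(0)\|\leq Ch^{1/2}$, we get
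  \begin{align*}
    \|y(T)-\tilde y(T)\|\leq C(h^{1/2}+\ep^{1/3}+\rho h^{-5/2}+1)\leq C\rho^{1/6}.
  \end{align*}
  Finally, $\tilde y(T)$ differs from the sequence in the statement by at most $Ch^{1/2}$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:P}]
  The estimate \eqref{E:P_asy} follows from \eqref{E:P_y}, Lemma \ref{L:Front}, and $\beta_n=1+O(n^{-2})$. The formula for the supremum follows by taking $\ep^{-1/3}\ll T\ll\ep^{-1}$. It remains to prove $\|N^{-s}y(T)\|\asymp\Psi_s(\rho)$.

  If $\rho\leq1$, then $\rho=\min\{T,\ep^{-1}\}$. We have $\|S(t)\|\leq e^{-6\ep t}$ and $\|S(t)e_3-e^{-6\ep t}e_3\|\leq te^{-6\ep t}$. These give the upper bound for $\rho\leq1$, and the lower bound for $\rho\leq\rho_1$ with a small $\rho_1>0$.

  Let $\rho\geq1$, $R\geq3$, and $T'=\min\{T,R^3\}$. Lemma \ref{L:Front} at the time $T'$ and Lemma \ref{L:Block} give
  \begin{align*}
    \|\Pi_Ry(T)\|\leq\|\Pi_Ry(T')\|+C\int_{R^3}^\infty(R/t)^2\,dt\leq CR^{1/2}.
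  \end{align*}
  Also $\|y(T)\|\leq C\rho^{1/2}$. A dyadic summation proves the upper bound.

  Next let $\rho\geq\rho_2$ with $\rho_2$ large. If $s\leq1/2$, we restrict Lemma \ref{L:Front} to $\sqrt\rho<n\leq\rho$ and find
  \begin{align*}
    \|N^{-s}y(T)\|\geq c\Bigl(\int_{\sqrt\rho}^\rho x^{-2s}\,dx\Bigr)^{1/2}-C\rho^{1/6-s/2}\geq c\Psi_s(\rho).
  \end{align*}
  If $s>1/2$, we use the component $n=3$ of \eqref{E:y}, which reads
  \begin{align} \label{E:y3}
    6\ep y_3+b_4y_4=\frac{a_3}{\sqrt2}\bigl\{1-(S(T)e_3,e_3)\bigr\}.
  \end{align}
  By Lemma \ref{L:Block}, $|(S(T)e_3,e_3)|\leq CT^{-2}$, and so $|y_3|+|y_4|\geq c$.

  Lastly, the set of $(\ep,T)\in[0,\infty)\times(0,\infty]$ with $\rho_1\leq\rho\leq\rho_2$ is compact, and $y(T)\in\hh$ is continuous on it. So it suffices to see that $y(T)\neq0$ there. For $T=\infty$ this is clear from \eqref{E:y3}. For finite $T$, $y(T)=0$ would imply $S(T)e_3=e_3$, since $S(T)$ is a contraction. This contradicts $|(S(kT)e_3,e_3)|\leq C(kT)^{-2}$ for large $k$, a bound which extends to $\ep=0$ by continuity.
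\end{proof}

\section{Abstract results} \label{S:Abst}
The first lemma is the theorem of J.-L. Lions on parabolic equations, with a parameter.

\begin{lemma} \label{L:Lions}
  Let $M_\zeta(t)\colon\hh^1\to\hh^{-1}$ be uniformly bounded, measurable in $t\in[0,T]$, and holomorphic in $\zeta$ in a disc. Assume $\re(M_\zeta(t)u,u)\geq\delta\|Nu\|^2-\delta^{-1}\|u\|^2$ for some $\delta>0$. Then for $f\in\hh$ the problem $\dot v+M_\zeta v=0$, $v(0)=f$, has a unique solution in
  \begin{align*}
    \mathcal{W}=L^2(0,T;\hh^1)\cap H^1(0,T;\hh^{-1})\subset C([0,T];\hh).
  \end{align*}
  It satisfies the energy identity and is holomorphic in $\zeta$.
\end{lemma}

\begin{proof}
  By \cite[Chapter 3]{LioMag72}, $v\mapsto(\dot v+M_\zeta v,v(0))$ is an isomorphism of $\mathcal{W}$ onto $L^2(0,T;\hh^{-1})\times\hh$. It is holomorphic in $\zeta$, and hence so is its inverse.
\end{proof}

\begin{lemma} \label{L:Trace}
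  Let $P_1$ and $P_2$ be self-adjoint, with $P_1$ bounded, $P_1\geq E>0$, and $P_2\geq0$. Assume that $P=P_1+P_2$ has an orthonormal basis of eigenvectors $f_k$ with eigenvalues $h_k$ and $\sum h_k^{-3/2}<\infty$. Then the spectral radius $\varrho$ of $M=(P_1+iP_2)^{-1}$ satisfies
  \begin{align} \label{E:Trace}
    \varrho^{1/2}\sum_kh_k^{-3/2}\geq E\sum_kh_k^{-4}(P_2f_k,f_k).
  \end{align}
\end{lemma}

\begin{proof}
  Let $\Theta=P^{-1/2}P_1P^{-1/2}$, so that $0\leq\Theta\leq1$ and $M=P^{-1/2}(\Theta+i(1-\Theta))^{-1}P^{-1/2}$. Since $1/2\leq\Theta^2+(1-\Theta)^2\leq1$, we have $M=M_1-iM_2$ with
  \begin{align*}
    M_1\geq P^{-1}P_1P^{-1}\geq EP^{-2}, \quad M_2\geq P^{-1}P_2P^{-1}.
  \end{align*}
  The imaginary part of $\tr M^2$ is $-2\tr(M_1M_2)$. Hence $|\tr M^2|$ is at least twice the right-hand side of \eqref{E:Trace}. By Lidskii's theorem, $\tr M^2=\sum\mu_k^2$, where $\mu_k$ are the eigenvalues of $M$. By the inequalities of Weyl and H\"older for the Schatten norms (see \cite{Sim05} for all three),
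  \begin{align*}
    \sum|\mu_k|^{3/2}\leq\|M\|_{3/2}^{3/2}\leq2^{3/4}\sum h_k^{-3/2}.
  \end{align*}
  Since $|\mu_k|^2\leq\varrho^{1/2}|\mu_k|^{3/2}$, we obtain \eqref{E:Trace}.
\end{proof}

\section{Appendix: formulas for the coefficients} \label{S:App}
Since $\beta_n=(n-2)(n+3)/\lambda_n$, the numbers $p_n=(4n^2-1)b_n^2$, $n\geq n_0$, are given by
\begin{align*}
  p_n=\frac{(n^2-m^2)(n^2-4)(n^2-9)}{n^2(n^2-1)}=n^2-(m^2+12)+\frac{36m^2}{n^2}-\frac{24(m^2-1)}{n^2-1}.
\end{align*}
For fixed $m$ and $\alpha=\kappa_m-1/2$ we have $\alpha(\alpha-1)=m^2+12-1/4$, and therefore
\begin{align} \label{E:b_asy}
  b_n=\frac12-\frac{\alpha(\alpha-1)}{4n^2}+O(n^{-4}).
\end{align}

The first two identities in \eqref{E:Comm} follow from $\lambda_n-\lambda_{n-1}=2n$ and $\lambda_n+\lambda_{n-1}=2n^2$. Multiplying the matrices, we see that $[J,D]+J^2$ is diagonal with entries
\begin{align*}
  (2n+3)b_{n+1}^2-(2n-1)b_n^2&=\frac{p_{n+1}-p_n}{2n+1}=1-\frac{36m^2}{\lambda_n^2}+\frac{24(m^2-1)}{\lambda_n(\lambda_n-2)} \\
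  &=1-\frac{12(2+m^2\beta_n)}{\lambda_n(\lambda_n-2)}.
\end{align*}
This is the third identity.

Finally, let $G(x)=\Gamma(2+x/2)/\Gamma(3/2+x/2)$. Then $\prod_{j=1}^k\frac{2j+1+x}{2j+2+x}\sim k^{-1/2}G(x)$ as $k\to\infty$ for $x>-3$. Since $4a_n^2=\frac{(n-m)(n+m)}{(n-1/2)(n+1/2)}$ and $G(1/2)G(-1/2)=5/4$,
\begin{align} \label{E:Wallis}
  \prod_{j=1}^\infty\frac{a_{2j+1}^2}{a_{2j+2}^2}=\frac45G(m)G(-m)=
  \begin{cases}
    3\pi/10, &m=1, \\
    32/(15\pi), &m=2.
  \end{cases}
\end{align}

\end{document}
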